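\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}
\newtheorem{Qes}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mon}{\operatorname{mon}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Nevanlinna class, bounded Dirichlet series\\ and Bohr's convergence problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}
We study where power series in infinitely many variables converge absolutely.
For the Nevanlinna class the set of such points is $\ell^2\cap\D^\infty$.
For bounded functions the problem goes back to Bohr, and the known criterion leaves open the
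critical case $\sum_{j\le n}z_j^2\sim\log n$.
We prove that the transition from convergence to divergence takes place when
$\log n-\sum_{j\le n}z_j^2$ has the order $(\log n)^{1/3}$.
In particular, some bounded function has a power series which is not absolutely convergent at
$(1/\sqrt2,1/\sqrt3,1/\sqrt4,\ldots)$.
An application to bounded Dirichlet series is given.

\section{Introduction}

The aim of this paper is to find the points of absolute convergence of power series at the two ends
of the scale of Hardy spaces in infinitely many variables, that is, for the Nevanlinna class and for
$H^\infty$. The main result concerns $H^\infty$.

We first fix the setting. Let $\T^\infty$ and $\D^\infty$ be the countable products of unit circles
and of open unit disks, and let $\D_p^\infty=\ell^p\cap\D^\infty$, $\D_0^\infty=c_0\cap\D^\infty$.
The normalized Haar measure of any torus is written $m$, and $\|\cdot\|_p$ refers to it.
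For $1\le p\le\infty$, the space $H^p(\T^\infty)$ consists of the $L^p$ functions whose Fourier
series has the form $\sum_\alpha\hat f(\alpha)w^\alpha$, where $\alpha$ runs over the finitely
supported sequences of nonnegative integers. Guo, Ni and Zhou \cite{GNZ} enlarged this scale by the
Nevanlinna class $N(\D_1^\infty)$ of holomorphic functions $F$ on $\D_1^\infty$ with
$$\sup_{0<r<1}\int_{\T^\infty}\log^+|F(rw_1,r^2w_2,\ldots)|\,dm(w)<\infty .$$
For a power series $f$ and a class $X$ of power series, put
$$V_z(f)=\sum_\alpha|\hat f(\alpha)|\,|z^\alpha|,\qquad
\mon X=\{z\in\D^\infty: V_z(f)<\infty\ \text{for all}\ f\in X\}.$$
Bohr's substitution $w_j=p_j^{-s}$, where $p_j$ is the $j$-th prime, turns every statement about
$\mon X$ into a statement about the absolute convergence of Dirichlet series.

It is known that $\mon H^p(\T^\infty)=\D_2^\infty$ for $1\le p<\infty$ \cite{BDFMS}.
For the Nevanlinna class, \cite{GNZ} works on the smaller domain $\D_1^\infty$ and asks whether
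holomorphic extension to $\D_2^\infty$ can fail. A recent preprint \cite{Jen} shows that it cannot.
In the short Section 2 we prove that the series itself converges absolutely there, so that
$\mon N(\D_1^\infty)=\D_2^\infty$. Thus the set of convergence is the same along the whole scale,
until one reaches $H^\infty$.

The description of $\mon H^\infty(\T^\infty)$ is the problem that Bohr posed in 1913 \cite{Boh}.
He proved that this set contains $\D_2^\infty$, and Bohnenblust and Hille \cite{BH} proved that the
exponent $2$ cannot be increased. Defant, Maestre and Prengel \cite{DMP} showed that it lies in
$\ell^{2+\varepsilon}$ for every $\varepsilon>0$. The closest earlier result is due to Bayart,
Defant, Frerick, Maestre and Sevilla-Peris \cite{BDFMS}, see also \cite{DGMS}.
If $z^*$ is the decreasing rearrangement of $(|z_j|)$, then by their theorem
$$\limsup_{n\to\infty}\frac1{\log n}\sum_{j\le n}z_j^{*2}<1
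\ \Longrightarrow\ z\in\mon H^\infty(\T^\infty)\ \Longrightarrow\
\limsup_{n\to\infty}\frac1{\log n}\sum_{j\le n}z_j^{*2}\le1 .$$
This does not decide the sequence $z_j=(j+1)^{-1/2}$, and neither do the classical random
polynomials. The critical case is governed by the defect
$$\Delta_z(n)=\log n-\sum_{j\le n}z_j^{*2}.$$

Section 3 contains the main result, Theorem \ref{main}. It says that $z$ is a point of convergence
if $\Delta_z(n)$ is eventually above a large multiple of $(\log n)^{1/3}$, and that it is not if
$\Delta_z(n)$ is eventually below a small multiple of $(\log n)^{1/3}$. So the boundary of Bohr's set
lies strictly below $(j^{-1/2})$, and its second order term is determined up to a constant factor.
We do not find this constant. Section 4 translates the theorem to Dirichlet series.

Each half of the theorem needs a new device. For divergence, we multiply each variable of large index
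in a Kahane--Salem--Zygmund polynomial \cite{Kah} by a peak function of the variables of small index.
At any given point most of these factors are small, and this lowers the supremum norm.
For convergence, we follow \cite{BDFMS} in combining an inequality of Bohnenblust--Hille type with
hypercontractivity. That combination reaches only $(\log n)^{1/2}$. The exponent $1/3$ comes from
Proposition \ref{key}, in which a tiny power of the supremum norm pays for most of the
hypercontractive loss. Its proof translates the variables one at a time, in a direction read off from
a test function, and uses holomorphy in the length of the translation. Adapted translations of this
kind are familiar in Gauss space, see Eldan and Lee \cite{EL}. Sums of norms of derivatives like
\eqref{Nnorm} are used by Keevash, Lifshitz, Long and Minzer \cite{KLLM}.

Three known inequalities for polynomials $g$ on $\T^n$ will be used, all with constants independent
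of $n$. The first is Weissler's inequality \cite{Wei, Bay},
\begin{equation}\label{W}
\|g(\rho\,\cdot)\|_q\le\|g\|_p,\qquad 0<p\le q<\infty,\quad 0\le\rho\le\sqrt{p/q}.
\end{equation}
The second is Burbea's inequality \cite{Bur} in the form of \cite{BBSSZ}. For integers $l\ge1$,
\begin{equation}\label{Bu}
\sum_\alpha|\hat g(\alpha)|^2\prod_j\binom{\alpha_j+l-1}{\alpha_j}^{-1}\le\|g\|_{2/l}^2 .
\end{equation}
The third is the hypercontractive Bohnenblust--Hille inequality \cite{DFOOS}. There is an absolute
constant $B\ge1$ such that, if $g$ is homogeneous of degree $d\ge1$ and $p=2d/(d+1)$, then
\begin{equation}\label{BH}
\Big(\sum_\alpha|\hat g(\alpha)|^p\Big)^{1/p}\le B^d\|g\|_\infty .
\end{equation}
We write $|\alpha|=\sum\alpha_j$, and call a polynomial multi-affine if it has degree at most one in
each variable. Multi-indices with entries $0$ and $1$ are identified with sets.
The letter $C$ denotes absolute constants which may change from line to line.

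\section{Power series of Nevanlinna functions}

This section treats the large end of the scale.

\begin{thm}\label{nev}
$\mon N(\D_1^\infty)=\D_2^\infty$.
\end{thm}

The proof rests on the following estimate near the origin.

\begin{lem}\label{small}
Let $F$ be holomorphic near $\overline\D{}^n$, with $\int_{\T^n}\log^+|F|\,dm\le b$.
If $\|z\|_{\ell^2}\le1/32$, then $V_z(F)\le2e^{48b}$.
\end{lem}

\begin{proof}
Let $P_k$ be the homogeneous part of $F$ of degree $k$. For $w\in\T^n$, Cauchy's estimate and
subharmonicity give $\log^+(2^{-k}|P_k(w)|)\le3\int_\T\log^+|F(\lambda w)|\,dm(\lambda)$.
Hence $|P_k|\le2^ke^{48b}$ outside a set of measure at most $1/16$.

Let $k\ge1$ and $Y=|P_k|^{1/k}$. By \eqref{W}, $\int Y^2dm\le2(\int Ydm)^2$.
The Paley--Zygmund inequality shows that $Y\ge\frac12\int Ydm$ on a set of measure at least $1/8$.
Therefore $\|P_k\|_{1/k}\le4^ke^{48b}$. By the Cauchy--Schwarz inequality and \eqref{Bu} with $l=2k$,
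$$V_z(P_k)=16^{-k}V_{16z}(P_k)\le16^{-k}\prod_j(1-256|z_j|^2)^{-k}\,\|P_k\|_{1/k}\le3^{-k}e^{48b}.$$
The same bound holds for $k=0$, and we sum over $k$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{nev}.}
If $z\notin\ell^2$, then $V_z(f)=\infty$ for some linear function
$f\in H^2(\T^\infty)\subset N(\D_1^\infty)$.
Conversely, let $z\in\D_2^\infty$. Choose $l$ so that $z'=(z_j)_{j>l}$ has norm at most $1/32$, and
choose $\max_{j\le l}|z_j|<\rho<1$. Let $F$ be as in Lemma \ref{small} with $n>l$, and write
$F=\sum_\gamma w^\gamma F_\gamma$, where $\gamma$ involves the first $l$ variables and $F_\gamma$ the
others. Cauchy's estimate and subharmonicity in the first $l$ variables give
$$\int\log^+(\rho^{|\gamma|}|F_\gamma|)\,dm\le b':=\Big(\frac{1+\rho}{1-\rho}\Big)^lb .$$
By the lemma, $V_z(F)\le2e^{48b'}\prod_{j\le l}(1-|z_j|/\rho)^{-1}$, which does not depend on $n$.
If $F\in N(\D_1^\infty)$, then by subharmonicity the functions $F(rw_1,\ldots,r^nw_n,0,\ldots)$
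satisfy the hypothesis with one and the same $b$. It remains to let $r\to1$ and $n\to\infty$.
$\hfill\square$

\section{Power series of bounded functions}

We now turn to Bohr's problem. The main result is stated first, and its proof occupies the three
subsections below.

\begin{thm}\label{main}
There is an absolute constant $C_0$ such that the following hold for all $z\in\D_0^\infty$.

(1) If $\displaystyle\liminf_{n\to\infty}\frac{\Delta_z(n)}{(\log n)^{1/3}}>C_0$, then
$z\in\mon H^\infty(\T^\infty)$.

(2) If $\displaystyle\limsup_{n\to\infty}\frac{\Delta_z(n)}{(\log n)^{1/3}}<\frac1{400}$, then
$z\notin\mon H^\infty(\T^\infty)$.
\end{thm}

\begin{exam}
The defect of $z_j=(j+1)^{-1/2}$ is bounded, so this sequence is not in $\mon H^\infty(\T^\infty)$.
More generally, let $b>0$, $z\in\D^\infty$ and
$$z_j^2=\frac1j\Big(1-\frac1{(\log j)^b}\Big),\qquad j\ge3 .$$
Then $\Delta_z(n)=\sum_{3\le j\le n}j^{-1}(\log j)^{-b}+O(1)$. Hence
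$z\in\mon H^\infty(\T^\infty)$ if $b<2/3$, and $z\notin\mon H^\infty(\T^\infty)$ if $b>2/3$.
\end{exam}

Permuting variables and setting variables equal to zero do not increase the supremum norm.
So in the proof we may suppose that $z=z^*$. We write $\Sigma(n)=\sum_{j\le n}z_j^2$ and
$\Delta=\Delta_z$.

\subsection{An inequality for polynomials}

Throughout this subsection $0<\delta\le1/144$ and $L\ge3$ are fixed, and
$$q=2+\delta,\qquad p=\frac q{q-1},\qquad s=2+\frac1L,\qquad \eta=144\delta,\qquad
\theta=\frac\eta L,\qquad\Lambda=2^L .$$

\begin{prop}\label{key}
If $0\le z_j\le1/16$ for $j\le n$, then every polynomial $g$ in $n$ variables satisfies
$$V_z(g)\le\exp\Big(\frac s4\sum_{j\le n}z_j^2+C\delta\sum_{j\le n}z_j^s
+C\sum_{j\le n}z_j^{9/4}\Big)\,\|g\|_p^{1-\theta}\|g\|_\infty^\theta .$$
\end{prop}

For comparison, \eqref{W} alone gives a bound by $\|g\|_p$ with $1/p$ in place of $s/4$.
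The point is that $s/4-1/2$ can be taken much smaller than $1/p-1/2$.

We need some notation. Let $\omega_0$ be the harmonic measure at $0$ of the annulus
$\{1<|\zeta+2|<\Lambda\}$, and let $\omega$ be the sum of $\eta\omega_0$ and the point mass $1-\eta$
at $0$. Then $u(0)\le\int u\,d\omega$ for every subharmonic $u$ on $\mathbb C$, and
$|\zeta|\le2\Lambda$ on the support of $\omega$. Write $\omega=\omega_1+\omega_2$, where $\omega_2$
is the part on the outer circle. Its mass is $\eta\log2/\log\Lambda=\theta$.
On the inner circle $-3\le\re\zeta\le-1$ and $|\zeta|\le3$. By symmetry, therefore,
\begin{equation}\label{mom}
\mu_1:=-\int\zeta\,d\omega_1\in[\eta/2,3\eta],\qquad\mu_2:=\int|\zeta|^2d\omega_1\le9\eta .
\end{equation}
Let $\mathrm P_x(w)=(1-|x|^2)/|w-x|^2$ be the Poisson kernel. For $|v|\le1/4$ and $w\in\T$, put
$$\rho_v=\frac1{1+2\Lambda|v|},\qquad
\Psi_v(w)=\exp\Big(\frac1p\int\log\mathrm P_{-\zeta v}(w)\,d\omega_1(\zeta)\Big).$$
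The first lemma lowers an exponent from $q$ to $s$ in one variable.
Let $\mathcal K$ be a Hilbert space with norm $|\cdot|$.

\begin{lem}\label{one}
There is an absolute constant $A$ with the following property. If $a,b$ belong to a space
$L^s(\mu;\mathcal K)$ with norm $\|\cdot\|$, then for some $|v|\le1/4$,
\begin{equation}\label{oneeq}
\bigg(\int_\T\Big(\frac{\|a+\rho_v^{-1}wb\|}{\Psi_v(w)}\Big)^qdm(w)\bigg)^{s/q}
\le\int_\T\|a+wb\|^sdm(w)+A\delta\|b\|^s .
\end{equation}
\end{lem}

\begin{proof}
Note that $\rho_0=1$ and $\Psi_0=1$. If $q\le s$ or $b=0$, take $v=0$. So assume that $b\ne0$ and
$\delta>1/L$. Put $F(w)=\|a+wb\|$ and $M=\|F\|_s$. Averaging over $w$ shows that $\|a\|,\|b\|\le M$.

Suppose first that $\|b\|\ge\Lambda^{-4}\|a\|$, and again take $v=0$.
Let $\tau=\|b\|/M$ and $Y=(F/M)^s$. Since $F\le2M$ and $|F-M|\le2\|b\|$, we have $|Y-1|\le C\tau$,
and $\int Ydm=1$. For $t=q/s\in[1,1+\delta]$,
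$$Y^t=Y\cdot Y^{t-1}\le1+t(Y-1)+(t-1)(Y-1)^2 .$$
Thus $(\int Y^tdm)^{1/t}\le1+C\delta\tau^2$. As $\tau\ge\Lambda^{-4}/2$, we have
$\tau^2=\tau^s\tau^{-1/L}\le32\tau^s$, and \eqref{oneeq} follows.

Now suppose that $\|a\|=1$ and $\tau=\|b\|<\Lambda^{-4}$. For $y\in L^s(\mu;\mathcal K)$ write
$y^*=|y|^{s-2}y$, and let $\langle\cdot,\cdot\rangle$ be the integral pairing.
From $|x^*-y^*|\le C(|x|+|y|)^{s-2}|x-y|$ and H\"older's inequality, the map $y\mapsto y^*$ is
Lipschitz from the ball of radius $2$ to the dual space, with an absolute constant.
The gradient of $\log\|y\|$ is $y^*/\|y\|^s$. Hence the function
$R(x)=\log\|a+x\|-\re\langle x,a^*\rangle$ satisfies $R(0)=0$ and
$$|R(x)-R(y)|\le C(\|x\|+\|y\|)\|x-y\|,\qquad\|x\|,\|y\|\le1/2 .$$
Define $u$ by $\bar u=\langle b,a^*\rangle$, so that $|u|\le\tau$, and take $v=u/72$.
Since $\rho_v^{-1}=1+O(\Lambda\tau)$,
\begin{align*}
\log F(w)&=\re(\bar uw)+R(wb),\qquad R(wb)=O(\tau^2),\\
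\log\|a+\rho_v^{-1}wb\|&=\rho_v^{-1}\re(\bar uw)+R(wb)+O(\Lambda\tau^3).
\end{align*}
Next, $\log\mathrm P_x(w)=2\re(\bar xw)-|x|^2+\re(\bar x^2w^2)+O(|x|^3)$. By \eqref{mom},
$$p\log\Psi_v(w)=2\mu_1\re(\bar vw)-\mu_2|v|^2+\re(\mu_3\bar v^2w^2)+O(\tau^3)$$
for a constant $\mu_3$ with $|\mu_3|\le9$.

If $\log Y=\lambda\re(\bar uw)+Q(w)$ with $|\lambda|\le2$ and $Q=O(\tau^2)$, then Taylor's formula
gives
$$\log\|Y\|_t=\frac t4\lambda^2|u|^2+\int Q\,dm+O(\tau^3),\qquad2\le t\le3 .$$
Apply this to $F$ with $t=s$, and to $\widetilde F=\|a+\rho_v^{-1}wb\|/\Psi_v$ with $t=q$.
The terms containing $R$ cancel, and
$$\log\frac{\|\widetilde F\|_q}{M}
=\Big(\frac q4\Big(1-\frac{\mu_1}{36p}\Big)^2+\frac{\mu_2}{72^2p}-\frac s4\Big)|u|^2
+O(\Lambda\tau^3).$$
By \eqref{mom} and $1\le p\le2$, the coefficient of $|u|^2$ is at most
$$\frac{2+\delta}4\Big(1-\frac\eta{144}\Big)+\frac\eta{576}-\frac12
\le\frac\delta4-\frac\eta{576}=0 .$$
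So $\|\widetilde F\|_q^s\le M^s+C\Lambda\tau^3$. Finally
$\Lambda\tau^3\le\Lambda\tau^{1/2}\tau^s\le\tau^s/L\le\delta\tau^s$, which proves \eqref{oneeq}.
\end{proof}

The next lemma extends this to $n$ variables. For a multi-affine $\mathcal K$-valued polynomial $h$
in $w_1,\ldots,w_n$, define
\begin{equation}\label{Nnorm}
N(h)^s=\sum_{\beta\subset\{1,\ldots,n\}}(A\delta)^{|\beta|}\|\partial^\beta h\|_s^s .
\end{equation}
For an arbitrary $\mathcal K$-valued polynomial $G(\zeta,w_1,\ldots,w_n)$, define
$$[G]=\exp\Big(\int\log\|G(\zeta,\cdot)\|_p\,d\omega_1(\zeta)
+\int\log\|G(\zeta,\cdot)\|_\infty\,d\omega_2(\zeta)\Big).$$

\begin{lem}\label{many}
For all such $G$ and $h$, we have
$\big|\int_{\T^n}\langle G(0,w),h(w)\rangle\,dm(w)\big|\le N(h)\,[G]$.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=0$ the claim follows from the subharmonicity of $\log|G(\zeta)|$.
Let $n\ge1$, write the variables as $(w,w')$ with $w\in\T$, and let $h=a(w')+wb(w')$. Then
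$$N(h)^s=\int_\T N(a+wb)^sdm(w)+A\delta N(b)^s .$$
The map $a\mapsto(\partial^\beta a)_\beta$ identifies $N$ with the norm of a space
$L^s(\mu;\mathcal K)$. So Lemma \ref{one} provides $v$ such that, with $\rho=\rho_v$,
\begin{equ ation}\label{step}
\big\|N(a+\rho^{-1}wb)/\Psi_v\big\|_{L^q(dm(w))}\le N(h).
\end{equation}
For $w\in\T$ put $G_w(\zeta,w')=G(\zeta,\rho(w+\zeta v),w')$. Comparing coefficients of $w$, and
then using the induction hypothesis, we get
\begin{align*}
\Big|\int_{\T^n}\langle G(0,\cdot),h\rangle\,dm\Big|
&=\Big|\int_\T\int_{\T^{n-1}}\langle G_w(0,w'),a+\rho^{-1}wb\rangle\,dm(w')\,dm(w)\Big|\\
&\le\int_\T N(a+\rho^{-1}wb)\,[G_w]\,dm(w).
\end{align*}
In view of \eqref{step}, it suffices to prove
\begin{equation}\label{goal}
\big\|[G_w]\Psi_v\big\|_{L^p(dm(w))}\le[G].
\end{equation}

For $\zeta$ in the support of $\omega$, the map $\varphi(w)=\rho(w+\zeta v)$ sends $\overline\D$
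into itself. Hence $\|G_w(\zeta,\cdot)\|_\infty\le\|G(\zeta,\cdot)\|_\infty$.
For $\zeta$ in the support of $\omega_1$, we also have $-\zeta v\in\D$ and $\varphi(-\zeta v)=0$.
The function $x\mapsto\|G(\zeta,x,\cdot)\|_p^p$ is subharmonic. If $U$ is the Poisson integral of its
values on $\T$, then
$$\int_\T\|G_w(\zeta,\cdot)\|_p^p\,\mathrm P_{-\zeta v}(w)\,dm(w)
\le\int_\T U(\varphi(w))\,\mathrm P_{-\zeta v}(w)\,dm(w)=U(0)=\|G(\zeta,\cdot)\|_p^p .$$
Now use H\"older's inequality in the form
$$\int\exp\Big(\int\log\phi(\zeta,w)\,d\nu(\zeta)\Big)dm(w)
\le\exp\int\log\Big(\int\phi(\zeta,w)\,dm(w)\Big)d\nu(\zeta),$$
with the probability measure $\nu=\omega_1/(1-\theta)$ and
$\phi=\|G_w(\zeta,\cdot)\|_p^p\,\mathrm P_{-\zeta v}(w)$.
It gives \eqref{goal}, even with the exponent $p/(1-\theta)$ in place of $p$.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{key}.}
We first move the repeated variables into a Hilbert space. Let $t_j=z_j^{1/4}\le1/2$ and
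$$g_1(w,u)=g\big((1-t_1)w_1+t_1u_1,\ldots,(1-t_n)w_n+t_nu_n\big).$$
The distribution of the argument of $g$ is invariant under coordinatewise rotations and is carried by
$\overline\D{}^n$. By subharmonicity, $\|g_1\|_p\le\|g\|_p$ and $\|g_1\|_\infty\le\|g\|_\infty$.
Take $\mathcal K=H^2(\T^n)$ in the variable $u$, and let $G(w)=g_1(w,\cdot/\sqrt2)\in\mathcal K$,
independent of $\zeta$. By \eqref{W}, $|G(w)|\le\|g_1(w,\cdot)\|_1$. Hence
$[G]\le\|g\|_p^{1-\theta}\|g\|_\infty^\theta$.

Write each $\alpha$ as $\beta+\gamma$, where $\beta=\{j:\alpha_j=1\}$, so that every entry of
$\gamma$ is $0$ or at least $2$. The coefficient of $w^\beta u^\gamma$ in $G$ is
$\hat g(\alpha)(1-t)^\beta(t/\sqrt2)^\gamma$. Put $x_j=z_j/(1-t_j)$, $y_j=\sqrt2\,z_j^{3/4}$ and
$$h=\sum_{\hat g(\alpha)\ne0}\frac{\hat g(\alpha)}{|\hat g(\alpha)|}\,x^\beta y^\gamma w^\beta u^\gamma .$$
Then $h$ is multi-affine in $w$, and $V_z(g)=\int\langle G,h\rangle dm\le N(h)[G]$ by
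Lemma \ref{many}.

The coefficient of $w^\beta$ in $h$ has norm at most $Dx^\beta$, where
$D^2=\prod_j(1+\sum_{k\ge2}y_j^{2k})\le\exp(5\sum z_j^3)$.
Apply \eqref{W} to the coordinates of $\partial^\beta h$ in an orthonormal basis of $\mathcal K$, and
use the triangle inequality in $L^{s/2}$. This gives
$$\|\partial^\beta h\|_s\le Dx^\beta\prod_j\Big(1+\frac s2x_j^2\Big)^{1/2}.$$
Consequently
$$N(h)\le D\exp\Big(\frac s4\sum_jx_j^2\Big)\prod_j(1+A\delta x_j^s)^{1/s}.$$
Since $x_j^2\le z_j^2+6z_j^{9/4}$ and $x_j^s\le8z_j^s$, the proposition follows. $\hfill\square$

\subsection{Proof of Theorem \ref{main} (1)}

One more elementary lemma is needed. Put $\lambda_n=(1+\log n)/n$.

\begin{lem}\label{tail}
Suppose that $z$ is nonnegative and decreasing, and that $\Sigma(n)\le1+\log n$ for all $n\ge1$.
Then $z_n^2\le\lambda_n$, and for $0<\varepsilon\le1$,
$$\sum_{j>n}z_j^{2+\varepsilon}\le\Big(\Delta(n)+\frac{17}\varepsilon\Big)\lambda_n^{\varepsilon/2},
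\qquad\sum_{j\ge1}z_j^{2+\varepsilon}\le\frac{18}\varepsilon .$$
\end{lem}

\begin{proof}
The first claim follows from $nz_n^2\le\Sigma(n)$. For $N>n$ we have
$$\sum_{n<j\le N}z_j^2\le\Delta(n)+1+\sum_{n<j\le N}\frac2j .$$
The sequence $\lambda_j$ decreases, and $\lambda_j\le2\lambda_n(n/j)^{1/2}$ for $j\ge n$.
Summation by parts gives
$$\sum_{j>n}z_j^2\lambda_j^{\varepsilon/2}
\le(\Delta(n)+1)\lambda_n^{\varepsilon/2}+\sum_{j>n}\frac2j\lambda_j^{\varepsilon/2}
\le\Big(\Delta(n)+1+\frac{16}\varepsilon\Big)\lambda_n^{\varepsilon/2}.$$
The last claim follows from the case $n=1$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main} (1).}
We shall show that $V_z(f)$ is bounded on the polynomials $f$ with $\|f\|_\infty\le1$.
The general case then follows by convolution with Fej\'er kernels.
If $z\in\ell^2$, the Cauchy--Schwarz inequality suffices, so assume $z\notin\ell^2$.

Finitely many entries of $z$ may be deleted. Indeed, if $f=\sum_\gamma w^\gamma f_\gamma$ is the
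expansion in the first few variables, then $\|f_\gamma\|_\infty\le1$ and
$\sum_\gamma z^\gamma<\infty$. Deletion does not increase $\Sigma(n)$. We may thus assume that
$z_1\le1/16$ and that Lemma \ref{tail} applies.

For $i\ge1$, let $n_i$ be the least $n$ with $\Sigma(n)\ge i$. Then $i\le\Sigma(n_i)\le i+1$ and
$\log n_i\ge i-1$. Put
$$r_i=\lceil i^{1/3}\rceil,\qquad d_i(\alpha)=\sum_{j>n_i}\alpha_j .$$
Let $i_0$ be a large integer. The multi-indices with $d_{i_0}(\alpha)<r_{i_0}$ contribute a bounded
amount to $V_z(f)$. To see this, expand in the first $n_{i_0}$ variables as above, and apply
\eqref{BH} and H\"older's inequality to each of the finitely many homogeneous parts in the other
variables. Here we use that $z\in\ell^{2+\varepsilon}$ for all $\varepsilon>0$.

For any other $\alpha$, there is a largest $i\ge i_0$ with $d_i(\alpha)\ge r_i$, and then
$d_{i+1}(\alpha)\le r_i$. So it remains to sum the quantities
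$$W_{i,d}=\sum_{d_i(\alpha)=d,\ d_{i+1}(\alpha)\le r_i}|\hat f(\alpha)|z^\alpha,
\qquad i\ge i_0,\quad d\ge r_i .$$
Fix $i$ and $d$, and write $n=n_i$, $r=r_i$, $\Delta=\Delta(n)$. For $i_0$ large, $\Delta\ge0$.

Expand $f=\sum_Jw^Jg_J$, where $J$ involves the variables of index greater than $n$ and $g_J$ is a
polynomial in the first $n$ variables. Then $\|g_J\|_\infty\le1$. Let $p=2d/(d+1)$.
Apply \eqref{BH} with the first $n$ variables fixed, and integrate over them. This gives
\begin{equation}\label{gJ}
\sum_{|J|=d}\|g_J\|_p^p\le B^{dp}.
\end{equation}
We use Proposition \ref{key} with $\delta=2/(d-1)$, which corresponds to this $p$, and with $L=r^2$.
We have $\Sigma(n)/L\le2r$. By Lemma \ref{tail}, $\delta\sum z_j^s\le18\delta L\le Cr$ and
$\sum z_j^{9/4}\le72$. Therefore
\begin{equation}\label{VgJ}
V_z(g_J)\le\sqrt n\,e^{-\Delta/2+Cr}\|g_J\|_p^{1-\theta},\qquad d\theta\le300/r^2 .
\end{equation}

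Let $t=2+\varepsilon$ be the exponent conjugate to $p/(1-\theta)$. Then
\begin{equation}\label{eps}
\frac{d\varepsilon}{2t}=d\Big(\frac12-\frac1t\Big)=\frac12-\frac{d\theta}p
\ge\frac12-\frac{300}{r^2},
\end{equation}
and $1/d\le\varepsilon\le1$. Let $M\ge1$ be an absolute constant to be chosen. Put
$\tilde z_j=Mz_j$ for $n<j\le n_{i+1}$, and $\tilde z_j=z_j$ for $j>n_{i+1}$.
Each $J$ which occurs in $W_{i,d}$ satisfies $z^J\le M^{r-d}\tilde z^J$.
By \eqref{gJ}, \eqref{VgJ} and H\"older's inequality,
\begin{equation}\label{Wid}
W_{i,d}\le\sqrt n\,e^{-\Delta/2+Cr}B^dM^{r-d}\Big(\sum_{|J|=d}\tilde z^{tJ}\Big)^{1/t}.
\end{equation}
Since $\Sigma(n_{i+1})-\Sigma(n)\le2$, Lemma \ref{tail} yields
$\sum_{j>n}\tilde z_j^t\le(\Delta+17d+2M^3)\lambda_n^{\varepsilon/2}$.
Let $T=\lambda_n^{-\varepsilon/2}/8$. For $i_0$ large, $T\tilde z_j^t\le M^3\lambda_n/8\le1/2$, and so
$$\sum_{|J|=d}\tilde z^{tJ}\le T^{-d}\prod_{j>n}(1-T\tilde z_j^t)^{-1}
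\le8^d\lambda_n^{d\varepsilon/2}\,e^{(\Delta+17d+2M^3)/4}.$$
By \eqref{eps} and $\log n=\Sigma(n)+\Delta\le2r^3+\Delta$, we have for $i_0$ large
$$\sqrt n\,\lambda_n^{d\varepsilon/(2t)}\le\sqrt{1+\log n}\;n^{300/r^2}\le e^{Cr+\Delta/8}.$$
Inserting these estimates in \eqref{Wid}, and using $t\ge2$, we obtain
$$W_{i,d}\le(3e^3B)^dM^{r-d}e^{M^3}e^{Cr-\Delta/4}.$$
Choose $M=6e^3B$. Then, for an absolute constant $C_1$,
$$\sum_{d\ge r_i}W_{i,d}\le\exp\big(C_1r_i-\Delta(n_i)/4\big).$$
By hypothesis, $\Delta(n_i)\ge C_0(i-1)^{1/3}\ge C_0r_i/2$ for large $i$.
With $C_0=8(C_1+1)$ the last bound is at most $e^{-r_i}$, which is summable in $i$. $\hfill\square$

\subsection{Proof of Theorem \ref{main} (2)}

Suppose that $z=z^*\in\mon H^\infty(\T^\infty)$. By the closed graph theorem, there is $K$ such that
$V_z(f)\le K\|f\|_\infty$ for all $f\in H^\infty(\T^\infty)$. We test this inequality on random
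polynomials. The Sudakov--Fernique inequality and Gaussian concentration are used as in the proof of
Chevet's inequality, see \cite[Chapters 1 and 3]{LT}.

Let $N\ge2$, and let $\Omega$ be the set of points of $\T^N$ whose coordinates are $8N$-th roots of
unity.

\begin{lem}\label{rand}
Let $Q\ge0$. Let $I,S_1,\ldots,S_Q$ be disjoint subsets of $\{1,\ldots,N\}$, and let
$T_1,\ldots,T_Q$ be disjoint finite sets of integers greater than $N$. For $j\in T_k$, let $g_j$ be a
multi-affine polynomial in the variables indexed by $S_k$. Suppose that $\sigma_k>0$ and
\begin{equation}\label{frame}
\sum_{j\in T_k}z_j^2|g_j(w)|^2\le\sigma_k^2,\qquad
\sum_{j\in T_k}z_j|g_j(w)|\le\sqrt N\,\sigma_k\qquad(w\in\Omega,\ 1\le k\le Q).
\end{equation}
Then
$$\prod_{i\in I}(1+z_i^2)^{1/2}\prod_{k=1}^Q\Big(\frac1{\sigma_k}\sum_{j\in T_k}z_j^2V_z(g_j)\Big)
\le CK(Q+1)^2\sqrt{N\log N}.$$
\end{lem}

\begin{proof}
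Denote the first $N$ variables by $w$ and the others by $y$. With independent standard complex
Gaussian variables $\gamma_{\beta,J}$, where $\beta\subset I$ and
$J=(j_1,\ldots,j_Q)\in T_1\times\cdots\times T_Q$, put
$$F(w,y)=\sum_{\beta,J}\gamma_{\beta,J}\,z^\beta w^\beta\prod_{k=1}^Qz_{j_k}y_{j_k}g_{j_k}(w).$$
Different pairs $(\beta,J)$ contribute different monomials. Hence, with
$\sigma_0^2=\prod_{i\in I}(1+z_i^2)$,
\begin{equation}\label{EV}
\E V_z(F)=\frac{\sqrt\pi}2\,\sigma_0^2\prod_{k=1}^Q\sum_{j\in T_k}z_j^2V_z(g_j).
\end{equation}

Let $\sigma=\sigma_0\sigma_1\cdots\sigma_Q$. Fix $w\in\Omega$, and put $b_j=z_jg_j(w)$ and
$\Phi_w=\sup_y|F(w,y)|$, the supremum being over the torus. If $Q=0$, then $\E\Phi_w\le\sigma$.
If $Q\ge1$, then $\Phi_w=\sup_y\re F(w,y)$. Changing one group of variables at a time, we see from
\eqref{frame} that
$$\E\big(\re F(w,y)-\re F(w,y')\big)^2
\le\frac Q2\sum_{k=1}^Q\frac{\sigma^2}{\sigma_k^2}\sum_{j\in T_k}|b_j|^2|y_j-y_j'|^2 .$$
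The right side is the variance of the increment of the process
$\sqrt Q\sum_k(\sigma/\sigma_k)\re\sum_{j\in T_k}\gamma_jb_jy_j$, where the $\gamma_j$ are independent
standard complex Gaussian variables. The Sudakov--Fernique inequality and \eqref{frame} give
$\E\Phi_w\le Q^{3/2}\sqrt N\,\sigma$.

Moreover, $\Phi_w$ is a $\sigma$-Lipschitz function of $(\gamma_{\beta,J})$. By Gaussian
concentration,
$$\E\max_{w\in\Omega}\Phi_w\le\max_{w\in\Omega}\E\Phi_w+\sigma\sqrt{2\log|\Omega|}
\le C(Q+1)^2\sqrt{N\log N}\,\sigma .$$
Since $F$ is multi-affine, Bernstein's inequality shows that moving $w\in\T^N$ to the nearest point of
$\Omega$ changes $F$ by at most $\frac\pi8\|F\|_\infty$. So $\|F\|_\infty\le2\max_\Omega\Phi_w$.
Now take expectations in $V_z(F)\le K\|F\|_\infty$ and use \eqref{EV}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main} (2).}
In this proof the constants implied by $O(\cdot)$ may depend on $z$. The classical case $Q=0$ of
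Lemma \ref{rand} gives $\prod_{i\le N}(1+z_i^2)=O(N\log N)$. Hence $\Sigma(N)=O(\log N)$,
$z_N^2=O(N^{-1}\log N)$ and $\sum z_j^4<\infty$. It follows that
\begin{equation}\label{class}
\sum_{i\le N}\log(1+z_i^2)=\Sigma(N)+O(1),\qquad\Delta(N)\ge-\log\log N-O(1).
\end{equation}
Assume, for a contradiction, that $\Delta(n)\le(\log n)^{1/3}/400$ for all large $n$.
Let $N$ be large, and set
$$Q=\big\lfloor(\log N)^{1/3}/200\big\rfloor,\qquad n=\lfloor Ne^{20Q}\rfloor,\qquad
N_0=\lceil e^{400Q^2}\rceil .$$
Then $\Delta(N)\le Q$ and $\Delta(n)\le Q$. By \eqref{class}, $\Sigma(n)-\Sigma(N)\ge9Q$.
So there are disjoint sets $T_1,\ldots,T_Q\subset(N,n]$ with
$$8\le M_k:=\sum_{j\in T_k}z_j^2\le9 .$$
Also $\Sigma(N_0)\ge200Q^2$. So there are disjoint sets $S_1,\ldots,S_Q\subset[1,N_0]$, on which
$z_i^2\le1/3$, with
$$150Q\le m_k:=\sum_{i\in S_k}z_i^2\le150Q+1 .$$

We next construct the peak functions. Let $H_k=\prod_{i\in S_k}(1+z_iw_i)$ and $h_k=\|H_k\|_2$.
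Since $\log(1+z_i^2)\ge5z_i^2/6$ and
$$\|1+z_iw_i\|_1=\sum_{l\ge0}\binom{1/2}l^2z_i^{2l}\le1+\Big(\frac4\pi-1\Big)z_i^2\le e^{z_i^2/3},$$
we have $h_k\ge e^{5m_k/12}$ and $\|H_k\|_1\le e^{m_k/3}$.
Let $G_k$ be the sum of the terms of $H_k$ of degree at most $d=3(150Q+1)$. Then
$\|H_k-G_k\|_2^2\le2^{-d}e^{2m_k}\le1$. Consequently, for large $N$,
\begin{equation}\label{peak}
\tfrac34h_k^2\le V_z(G_k)=\|G_k\|_2^2\le h_k^2,\qquad
\|G_k\|_1\le2e^{-m_k/12}h_k\le\tfrac13e^{-10Q}h_k .
\end{equation}
Further, $(d+1)\log N_0\le500Q\cdot401Q^2\le\frac1{20}\log N$. Thus $N_0\le N^{1/20}$ and
$$\|G_k\|_\infty\le N_0^{d+1}\le N^{1/20}.$$
This is the step that limits $Q$ to the order $(\log N)^{1/3}$.

For $j\in T_k$, let $g_j(w)=G_k(\chi_jw)$, where the $\chi_j$ are independent and uniformly
distributed in $\T^{S_k}$ and act by coordinatewise multiplication. Then $V_z(g_j)=V_z(G_k)$.
Fix $w$, and let $X$ and $Y$ be the first and the second sum in \eqref{frame}. By \eqref{peak} and
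the Cauchy--Schwarz inequality,
$$\E X\le M_kh_k^2,\qquad\E Y\le3\sqrt n\,\|G_k\|_1\le\sqrt N\,h_k .$$
We have $\sum_{j\in T_k}z_j^4\|G_k\|_\infty^4\le N^{-1/2}$ and
$\sum_{j\in T_k}z_j^2\|G_k\|_\infty^2\le9N^{1/10}$. Hoeffding's inequality shows that each of the
events $X>\E X+1$ and $Y>\E Y+\sqrt N$ has probability at most $e^{-\sqrt N}$.
These events involve only the first $N_0$ coordinates of $w$, and $2Q(8N)^{N_0}e^{-\sqrt N}<1$.
Hence the $\chi_j$ can be fixed so that \eqref{frame} holds with $\sigma_k=\sqrt{M_k+1}\,h_k$.

For this choice,
$$\frac1{\sigma_k}\sum_{j\in T_k}z_j^2V_z(g_j)\ge\frac34\,\frac{M_k}{\sqrt{M_k+1}}\,h_k\ge2h_k .$$
Apply Lemma \ref{rand} with $I=\{1,\ldots,N\}\setminus\bigcup_kS_k$. It gives
$$2^Q\prod_{i\le N}(1+z_i^2)^{1/2}\le CK(Q+1)^2\sqrt{N\log N}.$$
By \eqref{class}, this means that $\Delta(N)\ge2Q\log2-O(\log\log N)$. For large $N$ this contradicts
$\Delta(N)\le Q$. $\hfill\square$

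\section{Absolute convergence of Dirichlet series}

The Bohr correspondence identifies $H^\infty(\T^\infty)$ with the space $\mathcal H^\infty$ of
Dirichlet series $\sum a_nn^{-s}$ which converge and are bounded in $\re s>0$ \cite{HLS}.
Balasubramanian, Calado and Queff\'elec \cite{BCQ} proved that $\sum|a_n|n^{-1/2}<\infty$ for every
such series. Theorem \ref{main} tells us how large a completely multiplicative factor can be inserted
in this sum. For $\lambda\ge0$, let $b_\lambda$ be the completely multiplicative function whose values
at the primes are given by
$$b_\lambda(p)=\max\big\{0,\ \log p-\lambda(\log p)^{1/3}\big\}^{1/2}.$$

\begin{cor}
If $\lambda>C_0/3$, then $\sum_n|a_n|b_\lambda(n)n^{-1/2}<\infty$ for every series in
$\mathcal H^\infty$. If $0\le\lambda<1/1200$, then this sum is infinite for some series in
$\mathcal H^\infty$.
\end{cor}

\begin{proof}
The sum equals $V_z(f)$, where $f$ corresponds to the series and $z_j=b_\lambda(p_j)p_j^{-1/2}$.
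This sequence lies in $\D_0^\infty$ and is eventually decreasing. By Mertens' theorem and summation
by parts,
$$\sum_{p\le x}\frac{b_\lambda(p)^2}p=\log x-(3\lambda+o(1))(\log x)^{1/3}.$$
Since $\log p_n=\log n+O(\log\log n)$, we get $\Delta_z(n)/(\log n)^{1/3}\to3\lambda$, and
Theorem \ref{main} applies.
\end{proof}

Theorem \ref{main} does not decide the sequences for which $\Delta_z(n)/(\log n)^{1/3}$ stays between
the two constants, or oscillates across them. The corollary shows that the admissible values of
$\lambda$ have a finite and positive infimum, and this suggests the following question.

\begin{Qes}
What is the infimum of the numbers $\lambda$ for which $\sum_n|a_n|b_\lambda(n)n^{-1/2}$ is finite
throughout $\mathcal H^\infty$?
\end{Qes}

\end{document}
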